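\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\underline{p}}
\newcommand{\x}{\underline{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Elliptic curves and Welschinger invariants of $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e and Georgieva expressed the Welschinger invariants of $\CP^3$ in terms of those of $\CP^1\times\CP^1$, provided that some of the point constraints are real. We remove this hypothesis by proving their conjecture that the invariants with two real points and with none are equal. We also extend their formula to genus one, for all configurations containing a real point. Both results come from a one-parameter family of real elliptic curves.
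\end{abstract}
\maketitle

J.-Y. Welschinger showed in \cite{Wel} how to count with signs the real rational curves of degree $d$ through $2d$ points of $\CP^3$, so that the result does not depend on the position of the points. These numbers were computed in \cite{BM} when all points are real, and in \cite{GZ1} when none is. Following an idea of J. Koll\'ar \cite{Kol}, E. Brugall\'e and P. Georgieva \cite{BG} reduced every case with real points to the enumerative geometry of a quadric. Their formula was carried over to other del Pezzo threefolds in \cite{Ding,Ngu}, still in genus zero and with a real point, and recursions of WDVV type have also been found \cite{CZ,ST}. In genus one, invariants with mixed real and conjugate constraints were constructed in \cite[Theorem 1.5]{GZ2}. As far as we know, they have only been computed in the absence of real points \cite{GZ3,NZ}.

\medskip
Consider a generic real configuration of $2d$ points in $\CP^3$ with $l$ pairs of conjugate points. For $g=0,1$, we write $W_g(d,l)$ for the signed count of the real curves of genus $g$ and degree $d$ through it. The signs are given in Section \ref{sec:def}. For $d$ odd, $W_0(d,l)$ is the invariant $W_{\RP^3}(d,l)$ of \cite{BG}. In genus one we normalise by $W_1(4,0)=1$, and $W_1(d,l)=0$ for $d$ odd. Let $W_{\RP^1\times\RP^1}((a,b),l)$ be the Welschinger invariant of the hyperboloid in bidegree $(a,b)$, for $2(a+b)-1$ points including $l$ conjugate pairs.

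\begin{thmintro}\label{thm:zero}
Let $d$ be odd. Then $W_0(d,d)=W_0(d,d-1)$. Consequently, in the whole range $0\le l\le d$,
\begin{equation}\label{eq:BG}
W_0(d,l)=\sum_{\substack{a+b=d\\0\le a<b}}(-1)^a(b-a)\,W_{\RP^1\times\RP^1}\big((a,b),\min(l,d-1)\big).
\end{equation}
\end{thmintro}

The first assertion is \cite[Conjecture 5.1]{BG}. For $l\le d-1$, Formula \eqref{eq:BG} is \cite[Theorem 1]{BG}. The same invariants of the quadric also compute the counts of elliptic space curves. Put
$$\Phi(s,t)=\sum_{d\text{ odd}}\ \sum_{l=0}^{d}W_0(d,l)\frac{s^{2d-2l}}{(2d-2l)!}\frac{t^l}{l!},$$
with coefficients given by \eqref{eq:BG}.

\begin{thmintro}\label{thm:one}
The genus one invariants with real point constraints are given by
$$\sum_{d\ge1}\ \sum_{l=0}^{d-1}W_1(d,l)\frac{s^{2d-2l-1}}{(2d-2l-1)!}\frac{t^l}{l!}=\frac{\partial_s^2\Phi-\partial_t\Phi}{2\,\partial_s\Phi}.$$
\end{thmintro}

For instance, at least $252$ of the $2860$ elliptic sextics through twelve generic real points are real.

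\medskip
Both theorems follow from a single identity, valid for $d$ odd and $0\le l\le d-1$:
\begin{equation}\label{eq:main}
W_0(d,l)-W_0(d,l+1)=2\sum_{a,j}\binom lj\binom{2d-2-2l}{2a-1-2j}W_1(a,j)\,W_0(d-a,l-j).
\end{equation}
Here $a$ is even, $0<a<d$, and $j$ is such that the binomial coefficients are non-zero. To prove it, we take $2d-1$ points $p_0,\dots,p_{2d-2}$ with $p_0$ real. We consider the elliptic curves of degree $d$ through them on which $2p_0+p_1+\dots+p_{2d-2}$ is linearly equivalent to a quadric section. They form a curve $T$, whose real part is naturally oriented outside finitely many points. The orientation is reversed at the rational curves with a node at $p_0$, and at certain unions of an elliptic and a rational curve. These two kinds of points produce the two sides of \eqref{eq:main}.

The use of a linear equivalence on an elliptic curve is inspired by \cite{Kol,BG}. Deriving a relation from the walls where an orientation is reversed is the mechanism behind Solomon's real WDVV relations, see \cite{Chen}. Orienting by a volume form defined up to squares is in the spirit of \cite{KLSW}.

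\medskip
Section \ref{sec:def} defines the invariants by explicit volume forms. In Section \ref{sec:rational} we compare our genus zero sign with Welschinger's and interpret the left-hand side of \eqref{eq:main}. The curve $T$ is studied in Section \ref{sec:family}, and the theorems are deduced in Section \ref{sec:proof}. The last section contains numerical values and discusses the case $g=1$, $l=d$, which our method does not reach.

\section{Welschinger invariants in genus zero and one}\label{sec:def}

\subsection{Stable maps}\label{sec:maps}
For $g\in\{0,1\}$, let $\X_{g,n}(d)$ be the closure of the locus of maps with smooth source in the stack of stable maps $f:(C,\x)\to\CP^3$ of genus $g$ and degree $d$ with $n$ marked points. It has dimension $4d+n$ and carries an evaluation map $ev$ to $(\CP^3)^n$. We write $L=f^*\OO(1)$.

The \emph{core} of a genus one curve is its smallest subcurve of arithmetic genus one. We call $f$ \emph{ordinary} if $g=0$ or if its core is not contracted. In that case $H^1(C,L)=0$, so the sections defining $f$ extend to any deformation of $(C,\x,L)$. Hence every ordinary map lies in $\X_{g,n}(d)$, which is smooth there over the deformation space of $(C,\x,L)$. In particular, ordinary maps with $k$ nodes form a smooth stratum of codimension $k$.

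\begin{lemma}\label{lem:ghost}
The image under $ev$ of the non-ordinary maps of $\X_{1,n}(d)$ has dimension at most $4d+n-2$. Outside a set of dimension at most $4d+n-3$, it comes from maps with source $Z\cup R$, where $Z$ is contracted, unmarked and of genus one, $R$ is smooth and rational, and $\dd f_{|R}$ vanishes at the node.
\end{lemma}
\begin{proof}
Let $Z$ be the maximal connected contracted subcurve containing the core, and let $R_1,\dots,R_k$ be the rational trees attached to it. Since $f$ is a limit of maps with smooth source, the images of the tangent vectors to the $R_i$ at the attaching points are linearly dependent \cite[Lemma 5.9]{Vak}. Unmarked trees of total degree $d$ through a common point depend on at most $4d+3-2k$ parameters, and on fewer if one of them is reducible. The linear dependence imposes three more conditions if $k=1$, and two if $k=2$. Each marked point adds at most one parameter to the image, and none if it lies on $Z$.
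\end{proof}

An irreducible curve of degree $e$ and geometric genus at most one, together with $m$ points on it, depends on at most $4e+m$ parameters. Therefore:
\begin{itemize}
\item[$(*)$] if $m>2e$, the configurations of $m$ points lying on such a curve have codimension at least two in $(\CP^3)^m$.
\end{itemize}
In particular, for $n\ge 2d-1$, the maps whose reduced image has degree less than $d$ are sent by $ev$ to a set of codimension at least two. The other ordinary maps have no automorphisms.

\subsection{Signs}\label{sec:signs}
Fix an involution $\sigma$ of the marked points with $l$ transpositions. Composing it with complex conjugation defines real structures on $\X_{g,n}(d)$ and on $(\CP^3)^n$. The real part of the latter is a connected manifold and is Zariski dense.

We write $\alpha\sim\beta$ if the ratio of the forms $\alpha$ and $\beta$ is a positive number at the real points under consideration. The symbol $\pm$ always denotes a \emph{universal} sign, which is independent of the curve, of the degrees and of $l$. Such signs arise from reordering forms whose degrees have a fixed parity.

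Let $V=\C^4$, let $Y=(X_1/X_0,X_2/X_0,X_3/X_0)$ be affine coordinates on $\CP^3$, and put
$$v=\bigwedge_i \dd^3Y(f(x_i)).$$
Let $U$ be a vector space with a basis. Order the coordinates of $U\otimes V$ in consecutive groups of four, contract their volume form with the Euler field, and restrict to an affine hyperplane. This gives a volume form $\nu_U$ on a chart of $\mathbb P(U\otimes V)$. Changing the basis or the hyperplane multiplies it by a fourth power. We always make real choices, so $\nu_U$ is well defined up to $\sim$. The form $\nu=\nu_{H^0(L)}$ is a volume form on the space of maps with given $(C,\x,L)$.

\medskip
\emph{Genus zero.} We assume that $d$ is odd or that some marked point is real. A smooth real source is then $\CP^1$ with a real coordinate $z$, and $H^0(L)$ is the space $P_d$ of polynomials of degree at most $d$. Contracting with the infinitesimal reparametrisations, which act on both $\x$ and $f$, gives a volume form on the moduli space:
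$$\Omega_0=\iota_{z^2\partial_z}\iota_{z\partial_z}\iota_{\partial_z}(\dd x_1\wedge\dots\wedge \dd x_n\wedge\nu).$$
For a marked point at infinity we use the coordinate $-1/z$. A real M\"obius transformation $\gamma$ multiplies $\Omega_0$ by $\prod\gamma'(x_i)$, up to $\sim$. This factor is positive when $n$ is even.

\medskip
\emph{Genus one.} Let $C$ be irreducible, either smooth or nodal, and let $\omega$ be a real generator of its dualising sheaf. Write the Jacobian as $y^2=4x^3-g_2x-g_3$, with $\omega$ corresponding to $\dd x/y$. The form
$$\kappa=2g_2\,\dd g_3-3g_3\,\dd g_2$$
vanishes nowhere on the stack $\overline{\mathcal M}_{1,1}$, including at the nodal curve. Replacing $\omega$ by $\rho\omega$ multiplies it by $\rho^{-10}$. For $C=\C^*/q^{\mathbb Z}$ and $\omega=\dd w/w$ we have $g_2=E_4/12$ and $g_3=-E_6/216$, so that
\begin{equation}\label{eq:tate}
\kappa=\big(\tfrac23+O(q)\big)\,\dd q.
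\end{equation}
We write divisor classes additively, and use the integral of $\omega$ as a local coordinate on $\Pic_0(C)$. Choose integers $m_i$ with sum $2d$ and put
$$\mu=2L-\sum m_ix_i,\qquad \xi=\bigwedge_{i\ge2}\dd(x_i-x_1),\qquad \Omega_1=\dd\mu\wedge\kappa\wedge\xi\wedge\nu.$$
By Section \ref{sec:maps}, $\Omega_1$ is a volume form. It does not depend on the $m_i$. Replacing $\omega$ by $\rho\omega$ multiplies it by $\rho^{n-10}$, which is positive when $n$ is even.

\medskip
Now let $n=2d$. The forms $v$ and $\Omega_g$ are both alternating in the marked points. Hence the Jacobian $J_g=v/\Omega_g$ does not depend on their order, and it is real at real points. The \emph{sign} of a real regular point $f$ of $ev$ is
\begin{equation}\label{eq:sign}
\eps(f)=c_g(-1)^l\sgn J_g(f),
\end{equation}
where $c_0,c_1\in\{1,-1\}$ are constants fixed below. We define $W_g(d,l)$ as the sum of these signs over the real maps through a generic real configuration.

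\subsection{Rational tails and invariance}
Consider a real map whose source is the union of a smooth real curve $A$ of genus $g$ and a smooth real rational curve $B$, meeting at one point $y$. Assume that their degrees $a$ and $b$ are positive, that $A$ carries a marked point, and that $B$ carries $m\ge2b-1$ marked points $x_1,\dots,x_m$. Objects attached to the restriction of the map to $A$ are given the index $A$. If $g=0$, we work before dividing by the reparametrisations of $A$, which act locally freely.

\begin{lemma}\label{lem:tail}
Near this map the boundary has a real equation $\tau$ such that
$$\dd x_1\wedge\dots\wedge\dd x_m\wedge\nu\ \sim\ \tau^{m-2+2b(b+1)}\,\dd y\wedge\dd\tau\wedge\eta\wedge\nu_A,$$
as forms relative to the source curve, the bundle $L$ and the other marked points. Here $\eta$ is a volume form on the space of marked maps from $B$ with a given value $Y$ at the node. If $m$ is odd and the node is regarded as a marked point of $B$, then $\dd^3Y\wedge\eta\sim\pm\Omega_0(B)$.
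\end{lemma}
\begin{proof}
Let $z$ be the coordinate on $A$, with $\dd z=\omega$ if $g=1$. Put $L=L_A(by)$, trivialise it near $y$, and view $H^0(L_A)$ as a subspace of $H^0(L)$. Since $H^1(L_A)=0$, it has a complement spanned by sections $e_j=(z-y)^j+O((z-y)^b)$ with $0\le j<b$. We make these choices real and holomorphic in the parameters. For $c_j\in V$, consider the marked maps
$$x_i=y+\tau\zeta_i,\qquad f=f_A+\sum_{j<b}\tau^{b-j}c_je_j .$$
As $\tau\to0$, they converge to the union of $f_A$ and
$$f_B(\zeta)=\lim\tau^{-b}f(y+\tau\zeta)=c_0+\dots+c_{b-1}\zeta^{b-1}+f_A(y)\zeta^b,$$
with the node at $\zeta=\infty$. The node is smoothed to first order in $\tau$. These parameters are therefore local coordinates, once $(\zeta,c)$ is restricted to a slice for the affine changes of $\zeta$. Moreover $\nu\sim\bigwedge_j\dd^4(\tau^{b-j}c_j)\wedge\nu_A$.

If $m\ge2$, number the points so that $\{x_1,x_2\}$ is invariant under conjugation, and keep $\zeta_1,\zeta_2$ constant. The formula then holds with
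$$\eta=(\zeta_2-\zeta_1)\,\dd\zeta_3\wedge\dots\wedge\dd\zeta_m\wedge\dd c,\qquad \dd c=\textstyle\bigwedge_j\dd^4c_j.$$
If $m=1$, then $b=1$. Take $\zeta_1=0$ and let $c_0$ vary in a real affine hyperplane. The formula holds with $\eta$ the contraction of $\dd c$ with the Euler field.

In both cases $\eta$ is the restriction to the slice of $\iota_{\zeta\partial_\zeta}\iota_{\partial_\zeta}(\dd\zeta_1\wedge\dots\wedge\dd\zeta_m\wedge\dd c)$. The remaining field $\zeta^2\partial_\zeta$ moves the node with unit speed in the coordinate $-1/\zeta$, and $\nu_{P_b}\sim\dd^3Y\wedge\dd c$. This gives the last assertion.
\end{proof}

\begin{prop}\label{prop:inv}
Suppose that $g=1$, or $d$ is odd, or $l<d$. Then $W_g(d,l)$ does not depend on the generic configuration, and it vanishes when $d-g$ is even.
\end{prop}
\begin{proof}
By Section \ref{sec:maps}, over the complement $\mathcal U$ of a subvariety of codimension at least two in $(\CP^3)^{2d}$, the maps of $\X_{g,2d}(d)$ are ordinary, without automorphisms, and have at most one node. By $(*)$, we may also assume that a reducible source has components of positive degrees $a$ and $b$, with $2a$ and $2b$ marked points. Under our hypothesis, conjugation cannot exchange these components.

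By Lemma \ref{lem:tail}, $\Omega_g$ vanishes to even order along such a boundary. Hence the real form $i^l\Omega_g$ orients the real part of $ev^{-1}(\mathcal U)$. Likewise $i^l\bigwedge\dd^3Y$, whose poles have order four, orients the connected manifold $\R\mathcal U$. The sum of the signs of $J_g$ is the degree of a proper map between these two manifolds, so it is constant.

The reflection $X_3\mapsto-X_3$ preserves $v$, and multiplies $\nu$ by $(-1)^{h^0(L)}=(-1)^{d+1-g}$. This proves the vanishing.
\end{proof}

There is exactly one line through two points, and exactly one elliptic quartic through eight generic points. We fix the constants in \eqref{eq:sign} by $W_0(1,0)=W_1(4,0)=1$.

\begin{rem}
The existence of invariant counts in genus one is due to Georgieva and Zinger \cite[Theorem 1.5]{GZ2}, who orient the same real moduli spaces by topological means. We have included Proposition \ref{prop:inv} because we need an explicit orientation. We neither use nor carry out a comparison with their sign conventions.
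\end{rem}

\section{Rational curves in $\CP^3$}\label{sec:rational}

\subsection{Comparison of signs}
View $f\in P_d\otimes V$ as a homogeneous polynomial in two variables, with partial derivatives $\partial_0f=d\cdot f-zf'$ and $\partial_1f=f'$. Let $\Theta(f)$ be the determinant of
\begin{equation}\label{eq:theta}
P_{d-2}\otimes V^*\longrightarrow P_{2d-3}\otimes\C^2,\qquad k\longmapsto\big(\langle k,\partial_0f\rangle,\langle k,\partial_1f\rangle\big),
\end{equation}
the monomial bases being ordered in groups of four and of two. For $d=1$ we have $\Theta=1$.

\begin{lemma}\label{lem:theta}
In genus zero, $\eps(f)=\sgn\Theta(f)$.
\end{lemma}
\begin{proof}
Lift $x_i$ to $(1,x_i)\in\C^2$ and $f(x_i)$ to $V$. Up to a positive factor and a universal sign, $J_0$ is the determinant of the complex
$$\mathfrak{gl}_2=P_1\otimes\C^2\longrightarrow(\C^n\otimes\C^2)\oplus(P_d\otimes V)\longrightarrow\C^n\otimes V$$
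given by reparametrisation and by the differential of evaluation. Indeed, the Euler vector at each lifted point maps to $d$ times the Euler vector at its image. Moving these $n$ vectors to the front costs the same sign in the source and in the target.

Identify $\C^n$ with $R=\C[z]/\prod(z-x_i)$. Passing to the real basis $1,z,\dots,z^{n-1}$ changes the determinant by the factor $\prod_{i<j}(x_i-x_j)^{4-2}$, whose sign is $(-1)^l$. All the spaces are now tensor products of a real space with $\C^2$ or $V$. Further real changes of bases in the first factors, and permutations of summands, thus preserve the sign.

Cancelling $P_1\otimes\C^2$ and $P_d\otimes V$ leaves the map $(R/P_1)\otimes\C^2\to(R/P_d)\otimes V$ of multiplication by $(\partial_0f,\partial_1f)$. The residue pairing identifies $R/P_m$ with $P_{n-m-2}^*$, and this map with the transpose of \eqref{eq:theta}. Hence $\eps=\pm\sgn\Theta$, and the case $d=1$ fixes the sign.
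\end{proof}

We recall Welschinger's sign in the form of \cite[Section 1.2]{BG}. The regular points of $ev$ are the \emph{balanced} immersions, those with normal bundle $\OO(2d-1)^{\oplus2}$. A spin structure on $\RP^3$ attaches a sign to each orientable line subbundle of the real normal bundle, and this sign changes when a full turn is added to the subbundle. The real holomorphic line subbundles of degree $2d-2$ fall into two isotopy classes, according to the direction in which they rotate with respect to the splitting. The two classes differ by a full turn. Welschinger's sign is that of the positively rotating class, the spin structure being chosen so that lines are positive.

\begin{prop}\label{prop:compare}
For $d$ odd, $\eps(f)$ is Welschinger's sign. Thus $W_0(d,l)=W_{\RP^3}(d,l)$.
\end{prop}
\begin{proof}
We may assume that $d\ge3$. We first show that the product of the two signs depends only on $d$; compare \cite[Proposition 3.5]{Wel}. Non-immersions have codimension two, so any two balanced real immersions are joined by a path of real immersions.

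For any everywhere independent pair $k_0,k_1\in P_{d-1}\otimes V$, let $\N$ be the cokernel of $\OO(1-d)^{\oplus2}\to V\otimes\OO$. For the pair $(\partial_0f,\partial_1f)$, the normal bundle of $f$ is $\N(d)$. The map \eqref{eq:theta} makes sense for every such pair, and it computes the cohomology of $\N^*(d-2)$. Since $H^1(\N)=0$, these bundles form a versal family. We can therefore perturb the path among pairs, with fixed ends, so that it meets the unbalanced locus only transversally and at bundles $\OO(d-2)\oplus\OO(d)$. The real bundles along the two paths are identified by continuity.

Near a crossing, $\N$ is the extension of $\OO(d)$ by $\OO(d-2)$ with class $\lambda\in\R$, where $\lambda$ is a parameter on the path. The connecting map $H^0(\OO)\to H^1(\OO(-2))$ is proportional to $\lambda$, so $\Theta$ has a simple zero. On the other hand, the extensions with classes $\lambda$ and $-\lambda$ are isomorphic by a map equal to $1$ on $\OO(d-2)$ and to $-1$ on $\OO(d)$. This map reverses the orientation of the fibres. The subbundle $\OO(d-2)$, which varies continuously, thus rotates in opposite directions on the two sides. Hence both signs change at each crossing.

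It remains to test one curve, and we take $f=(1,z,z^{d-1},z^d)$. It is smooth, of bidegree $(1,d-1)$ on a hyperboloid. By \cite[Corollary 3.5]{BG}, a smooth real rational curve of bidegree $(a,b)$ with $a<b$ and $a+b$ odd has Welschinger sign $(-1)^a$, which here is $-1$.

To compute $\Theta$, list first the pairs $(z^jX_0,z^jX_1)$ and then the pairs $(z^jX_2,z^jX_3)$, for $0\le j\le d-2$. This is an even permutation of the basis. The matrix of \eqref{eq:theta} becomes block diagonal, with blocks
$$(d),\quad\begin{pmatrix}1&0\\d-1&d\end{pmatrix},\quad\begin{pmatrix}1&d-1\\d-1&1\end{pmatrix},\quad\begin{pmatrix}d&d-1\\0&1\end{pmatrix},\quad(d),$$
the second and the fourth being repeated $d-2$ times. So $\Theta(f)=-(d-2)d^{2d-1}<0$.
\end{proof}

\subsection{Collision of two points}
From now on $d\ge3$ is odd, and $\p=(p_0,\dots,p_{2d-2})$ is a generic real configuration with $p_0$ real and with $l\le d-1$ conjugate pairs.

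Consider the rational maps of degree $d$ through $\p$ which send two distinct points $y_1,y_2$ of $\CP^1$ to $p_0$. The equation $f(y_1)=f(y_2)$ is transverse, since $H^1(f^*T\CP^3(-y_1-y_2))=0$. By generic smoothness, these maps are finitely many and are regular points of $ev$ on $\X_{0,2d}(d)$. For a real one, put $\chi(f)=1$ if $y_1,y_2$ are real and $\chi(f)=-1$ if they are conjugate. Define
$$N(\p)=\sum_f\chi(f)\,\eps(f),$$
the pair $\{y_1,y_2\}$ being unordered. The next formula is due to Welschinger when $l\le d-2$ \cite[Theorem 0.3]{Wel}. We give a proof because we also need $l=d-1$.

\begin{prop}\label{prop:collision}
One has $W_0(d,l)-W_0(d,l+1)=2N(\p)$.
\end{prop}
\begin{proof}
Let $u$ be a generic real vector, and replace $p_0$ by the two points $p_0+\sqrt h\,u$ and $p_0-\sqrt h\,u$. For small $h$, the signed count is $W_0(d,l)$ if $h>0$ and $W_0(d,l+1)$ if $h<0$. We determine the limits of the curves as $h\to0$, calling $y_1,y_2$ the two new marked points.

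Suppose that the chain of components joining $y_1$ to $y_2$ is not entirely contracted. The equation $f(y_1)=f(y_2)$ then has codimension three in the stratum, so the source is irreducible and $f$ is one of the maps above. Each of the two orderings of $\{y_1,y_2\}$ deforms uniquely. If $f$ is real, the two deformations are real exactly when $h$ has the sign of $\chi(f)$, and they have sign $\eps(f)$ by Lemma \ref{lem:theta}. These curves contribute $2N(\p)$ to the difference.

Otherwise, forget $y_2$. We obtain a point of the surface $S=ev^{-1}(\p)\subset\X_{0,2d-1}(d)$. If $y_1$ still lies on a contracted component, the map is one of the finitely many unions of two curves through $p_0$ in $S$, and their tangents at $p_0$ are distinct. Limits of secants at such a node lie in the plane spanned by the two tangents. This is excluded by the genericity of $u$.

So $y_1$ lies on a non-contracted component. The vanishing of $\dd f(y_1)$ has codimension three and does not occur on $S$. Hence $f$ is tangent to $u$ at $y_1$. As $u$ and $\p$ are generic, these maps are finitely many, irreducible and balanced. Near them, evaluation at the divisor $y_1+y_2$ and at the other marked points is a morphism to $\mathrm{Hilb}^2(\CP^3)\times(\CP^3)^{2d-2}$. It is transverse to the divisor of non-reduced subschemes because $f$ is an immersion, so it is \'etale by generic smoothness. Each real tangent curve therefore deforms to exactly one real curve for either sign of $h$, with the same value of $\eps$. These curves do not contribute to the difference.
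\end{proof}

\section{A one-parameter family of elliptic curves}\label{sec:family}

Let $n=2d-1$, and number the marked points $x_0,\dots,x_{2d-2}$. Let $\T\subset\X_{1,n}(d)$ be the closure of the locus of maps with smooth source for which the line bundle
$$M=L^{\otimes2}(-2x_0-x_1-\dots-x_{2d-2})$$
is trivial. It has dimension $4d+n-1=3n+1$. Put $T=\T\cap ev^{-1}(\p)$. This set is compact and is invariant under the real structure.

\subsection{Degenerations}

\begin{prop}\label{prop:degen}
Along $T$, the space $\T$ is smooth and $ev$ is a submersion, so $T$ is a smooth curve. Its points with reducible source are of the following types.
\begin{enumerate}
\item[(i)] A smooth elliptic curve $A$ of degree $a>0$, meeting at one point $y$ a smooth rational curve $B$ of degree $b>0$ which carries $2b$ marked points.
\item[(ii)] The same with $2b-1$ marked points on $B$. In this case $x_0\in A$ and
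\begin{equation}\label{eq:y}
x_0-y=\mu_A:=2L_A-\sum_{x_i\in A}x_i\quad\text{in }\Pic_0(A).
\end{equation}
\item[(iii)] A smooth rational curve $B$ of degree $d$, meeting at two points $y_1,y_2$ a contracted rational curve whose only marked point is $x_0$.
\end{enumerate}
Each type forms a smooth divisor of $\T$, transverse to $T$. Conversely, every map of type {\rm(ii)} or {\rm(iii)} through $\p$ belongs to $T$.
\end{prop}
\begin{proof}
Since $\p$ is generic, we may discard any locus whose image under $ev$ has dimension less than $3n=4d+n-2$.

\medskip
\emph{Non-ordinary maps.} By Lemma \ref{lem:ghost}, only the maps with source $Z\cup R$ need to be considered, and their restrictions to $R$ depend on $3n$ parameters. Suppose that such a map is the limit of a one-parameter family with smooth sources and trivial $M$. The Stein factorisation of the map on the total space contracts $Z$. It gives a normal surface whose central fibre is integral of arithmetic genus one, namely $R$ with an ordinary cusp at the attaching point.

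The bundle $M$ descends to this surface. On the central fibre it has degree zero and, by semicontinuity, a non-zero section, so it is trivial. This is one more condition on $f_{|R}$ and its marked points, since moving $x_0$ changes the class of $M$. Hence all the maps in $T$ are ordinary. They have at most two nodes and no automorphisms.

\medskip
\emph{Irreducible core.} Near such a map, twist $M$ by divisors of the universal curve supported on the rational trees, so that it has degree zero on every component. Its class $\mu$ in the relative $\Pic_0$ is then holomorphic. Since $L$ can be deformed freely, $\{\mu=0\}$ is smooth and transverse to all strata, and so it coincides with $\T$. Maps with two nodes therefore do not occur in $T$.

A tail $B$ cannot be contracted, because the $p_i$ are distinct. By $(*)$ it carries $2b$ or $2b-1$ marked points. Consider the second case. If $x_0\in B$, the equation $\mu=0$ reads $\mu_A=0$, and the curves $A$ satisfying it do not pass through $2a$ generic points. If $x_0\in A$, the equation is \eqref{eq:y}.

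\medskip
\emph{Reducible core.} The source is now a cycle of two rational curves. If neither is contracted, then by $(*)$ one of them has degree $a$ and carries $2a$ marked points, and $M$ has degree $0$ or $-1$ on it. If one is contracted, it carries exactly one marked point, and $M$ has degree $-1$ on it unless we are in type (iii).

In bidegree $(0,0)$, the previous argument shows that $\T$ is transverse to the stratum, so $T$ misses it. In bidegree $(-1,1)$, a section of $M$ vanishes on the first component, hence at both nodes, hence everywhere. By semicontinuity such a map is not in $\T$.

It remains to describe $\T$ near a map of type (iii). Let $w$ be a coordinate on $B$ with $w(y_1)=0$ and $w(y_2)=\infty$. Smoothing the nodes with parameters $t_1,t_2$ gives the curve $\C^*/q^{\mathbb Z}$ with $q=t_1t_2$. The point $x_0$ is at $w=t_1$, and the other marked points are at positions $w_i$ close to their positions on $B$. We fix the scale by keeping $w_1$ constant. Let $\alpha$ be the product of the values of $w$ at the $d$ zeros of the coordinate $f^0$ of $f$; these zeros stay away from the nodes. Then $t_1,t_2,w_2,\dots,w_{2d-2},\alpha$ are coordinates on the deformation space of $(C,\x,L)$.

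By Abel's theorem, $M$ is trivial if and only if $\alpha^2/\prod w_i=t_1^2q^k$ for some integer $k$. The left-hand side is a unit and $t_1,t_2$ are small, so $k=-1$. Hence $\T$ is given by
\begin{equation}\label{eq:local}
t_2=t_1\,\alpha^{-2}\prod_{i\ge1}w_i,\qquad\text{so that}\qquad q=t_1^2\,\alpha^{-2}\prod_{i\ge1}w_i .
\end{equation}
It is smooth, and it contains the stratum of type (iii) as the divisor $t_1=0$.

The remaining assertions follow from generic smoothness, applied to $\T$ and to its boundary divisors.
\end{proof}

\subsection{Orientation}
On the part of $\T$ where the source is irreducible, possibly nodal,
$$\Omega_\T=\kappa\wedge\xi\wedge\nu$$
is a volume form. Replacing $\omega$ by $\rho\omega$ multiplies it by $\rho^{2d-12}$, so it is well defined up to $\sim$. The equation $\Omega_\T=\theta\wedge v$ defines a one-form $\theta$ on $T$. It is real and independent of the order of the marked points. It orients $\R T$ away from the maps with reducible source.

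At such a map, write $\theta=(c+o(1))\tau^r\dd\tau$ in a real coordinate $\tau$, with $c\ne0$. Define its \emph{index} to be $0$ if $r$ is even and $\sgn c$ if $r$ is odd. The points of index $1$ and $-1$ are the sources and the sinks of the orientation. They alternate on each circle of $\R T$, so
\begin{equation}\label{eq:sum}
\text{the sum of all indices is zero.}
\end{equation}

\begin{prop}\label{prop:tails}
A real map of type {\rm(i)} has index $0$. A real map of type {\rm(ii)} has index $\pm(-1)^l\eps(A)\eps(B)$, the node being counted as a marked point of $B$.
\end{prop}
\begin{proof}
On $\T$, the bundle $L$ is locally determined by the marked curve. List the marked points of $A$ first. Lemma \ref{lem:tail} gives
$$\Omega_\T\sim\tau^r\,\kappa\wedge\xi_A\wedge\dd y\wedge\dd\tau\wedge\eta\wedge\nu_A,$$
where $r$ has the parity of the number of marked points on $B$. This settles type (i).

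In type (ii), Equation \eqref{eq:y} gives $\dd(y-x_0)=-\dd\mu_A$ along $\tau=0$. So the leading term of $\Omega_\T$ is $\pm\tau^r\dd\tau\wedge\Omega_1(A)\wedge\eta$. On the boundary we have $v=v_A\wedge v_B$ and $v_A=J_1(A)\Omega_1(A)$. The marked map from $A$ determines $y$ and its image. With this image fixed, $v_B\sim\pm J_0(B)\eta$ by the last part of Lemma \ref{lem:tail}. Thus
$$v\sim\pm J_1(A)J_0(B)\,\Omega_1(A)\wedge\eta,$$
and the index is $\pm\sgn(J_1(A)J_0(B))$. The $l$ conjugate pairs are shared between $A$ and $B$, so \eqref{eq:sign} gives the result.
\end{proof}

\begin{prop}\label{prop:nodes}
A real map of type {\rm(iii)} has index $\pm(-1)^l\chi(B)\eps(B)$.
\end{prop}
\begin{proof}
Choose a real coordinate $z$ on $B$ which is finite at all special points, and put
$$\delta=y_1-y_2,\qquad Q(z)=(z-y_1)(z-y_2),\qquad K=\prod_{i\ge1}Q(x_i),\qquad w=\frac{z-y_1}{z-y_2}.$$
The number $\delta$ is real or purely imaginary, so $\delta^4>0$. The number $K$ and the form $\omega=\dd z/Q=\delta^{-1}\dd w/w$ are real. We use the coordinates of \eqref{eq:local}. On the boundary this amounts to keeping $y_1,y_2,x_1$ constant, and there $\alpha=f^0(y_1)/f^0(y_2)$. Put
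$$\xi'=\bigwedge_{i\ge2}\frac{\dd w_i}{\delta\,w_i},\qquad \beta=\frac{\dd\alpha}{\alpha}\wedge\xi'\wedge\nu.$$
Then $\beta$ is a volume form on the boundary.

\medskip
{\bf Claim 1:} $\Omega_\T=\pm(\frac43+o(1))\,\delta^9q\,\frac{\dd t_1}{t_1}\wedge\beta$.

Indeed, $\xi=\pm\delta^{-1}\frac{\dd t_1}{t_1}\wedge\xi'$, and $\kappa=\delta^{10}(\frac23+O(q))\dd q$ by \eqref{eq:tate}. By \eqref{eq:local}, $\dd q=-2q\,\dd\alpha/\alpha$ modulo $\dd t_1$ and the $\dd w_i$.

\medskip
{\bf Claim 2:} on the boundary, $v\sim\pm J_0(B)\,\delta K\,\beta$.

Here $B$ is marked by the $2d$ points $y_1,y_2,x_1,\dots,x_{2d-2}$. On our slice,
$$\Omega_0(B)=\pm\delta\,Q(x_1)\,\dd x_2\wedge\dots\wedge\dd x_{2d-2}\wedge\nu_{P_d}=\pm\delta K\,\xi'\wedge\nu_{P_d}.$$
At the given map, $H^0(C,L)\subset P_d$ is the kernel of the linear form
$$\phi(k)=\frac1\delta\left(\frac{k(y_1)}{f^0(y_1)}-\frac{k(y_2)}{f^0(y_2)}\right).$$
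This form is real, whether $y_1,y_2$ are real or conjugate. Keep $\phi$ fixed, let $f$ vary, and write $Y_1,Y_2$ for the affine coordinates of $f(y_1),f(y_2)$. At the given map,
$$\delta\,\dd\phi(f^0)=\frac{\dd\alpha}\alpha,\qquad \delta\,\dd\phi(f^j)=\dd(Y_1^j-Y_2^j)+Y_1^j\frac{\dd\alpha}\alpha\quad(j=1,2,3).$$
Since $\delta^4>0$, we get $\nu_{P_d}\sim\nu\wedge\frac{\dd\alpha}\alpha\wedge\dd^3(Y_1-Y_2)$. Finally,
$$J_0(B)\,\Omega_0(B)=\dd^3(Y_1-Y_2)\wedge\dd^3Y_2\wedge\bigwedge_{i\ge1}\dd^3Y(f(x_i)).$$
Dividing by $\dd^3(Y_1-Y_2)$ and restricting to $Y_1=Y_2$ proves the claim.

\medskip
{\bf Claim 3:} at the nearby points of $\R T$, one has $qK>0$.

If $y_1,y_2$ are real, we may rescale $w$ so that the real structure is $w\mapsto\bar w$. Then $t_1$ and $\alpha$ are real. By \eqref{eq:local}, $q$ has the sign of $\prod w_i$, which is close to $K/\big(\prod(x_i-y_2)\big)^2$.

If $y_1,y_2$ are conjugate, then $K=|\prod(x_i-y_1)|^2>0$, and we may take the real structure to be $w\mapsto1/\bar w$. Since $x_0$ is real, $|t_1|^2$ is a power of $q$. By \eqref{eq:local} this power is the first, so $q>0$.

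\medskip
By Claims 1 and 2, the leading term of $\theta$ is a positive multiple of
$$\pm\frac{\delta^8q}{K\,J_0(B)}\,\frac{\dd t_1}{t_1}.$$
Now $q$ vanishes to order two on $T$, and $\dd t_1/t_1$ is asymptotic to $\dd\tau/\tau$ for any real coordinate $\tau$. By Claim 3, the index is $\pm\sgn J_0(B)$. The curve $B$ has $l$ conjugate pairs of marked points if $\chi(B)=1$, and $l+1$ otherwise. We conclude with \eqref{eq:sign}.
\end{proof}

\section{Proofs of Theorems \ref{thm:zero} and \ref{thm:one}}\label{sec:proof}

\begin{prop}\label{prop:main}
Identity \eqref{eq:main} holds for every odd $d$ and every $l\in\{0,\dots,d-1\}$.
\end{prop}
\begin{proof}
For $d=1$ both sides vanish, so let $d\ge3$. By Propositions \ref{prop:degen} and \ref{prop:nodes}, the indices of the real maps of type (iii) add up to $\pm(-1)^lN(\p)$.

A real map of type (ii) is obtained in three steps. First choose $2a$ points of $\p$ forming a real configuration which contains $p_0$. If it has $j$ conjugate pairs, there are $\binom lj\binom{2d-2-2l}{2a-1-2j}$ choices. Next choose a real elliptic curve $A$ of degree $a$ through these points. Equation \eqref{eq:y} then determines a unique point $y\in A$. It is real, and by genericity it is not a marked point. Finally choose a real rational curve $B$ of degree $d-a$ through $f(y)$ and the remaining points of $\p$.

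The point $f(y)$ does not depend on these remaining points, and $\CP^3$ is homogeneous, so together they form a generic configuration. By Proposition \ref{prop:inv}, the signs of the curves $B$ add up to $W_0(d-a,l-j)$, which vanishes if $a$ is odd. Let $\Sigma$ be the sum in \eqref{eq:main}. By Proposition \ref{prop:tails}, the indices of the maps of types (i) and (ii) add up to $\pm(-1)^l\Sigma$.

It now follows from \eqref{eq:sum} and Proposition \ref{prop:collision} that
$$W_0(d,l)-W_0(d,l+1)=\pm2\Sigma,$$
with a sign independent of $d$ and $l$. To determine it, take $d=5$ and $l=0$. By Proposition \ref{prop:compare} and \cite[Table 1]{BG}, the left-hand side is $45-29=16$. On the other hand $\Sigma=8\,W_1(4,0)W_0(1,0)=8$. So the sign is $+$.
\end{proof}

\noindent{\bf\emph{Proof of Theorem \ref{thm:zero}.}}
Take $l=d-1$ in \eqref{eq:main}. The coefficient $\binom0{2a-1-2j}$ always vanishes, since $2a-1-2j$ is odd. Hence $W_0(d,d)=W_0(d,d-1)$. Formula \eqref{eq:BG} holds for $l\le d-1$ by Proposition \ref{prop:compare} and \cite[Theorem 1]{BG}, and therefore also for $l=d$.\hfill$\qed$

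\medskip
\noindent{\bf\emph{Proof of Theorem \ref{thm:one}.}}
Let $\Psi$ be the series on the left-hand side of the theorem. By Proposition \ref{prop:inv}, it involves only even degrees. For $k=2d-2-2l$, the two sides of \eqref{eq:main} are the coefficients of $s^kt^l/(k!\,l!)$ in $\partial_s^2\Phi-\partial_t\Phi$ and in $2\Psi\,\partial_s\Phi$. These two series are thus equal, and $\partial_s\Phi=s+\cdots$ is non-zero.\hfill$\qed$

\section{Computations and comments}

In Identity \eqref{eq:main} written in degree $d+1$, the term $a=d$ of the sum is $(2d-2l)W_1(d,l)$, and the other terms involve elliptic curves of lower degree. This gives a recursion for $l<d$. For example, in degree $7$ with $l=0$ it reads
$$-14589+6957=2\big(12\,W_1(6,0)-792\big).$$
Table \ref{tab} is obtained in this way from \cite[Table 1]{BG}. Each entry requires an exact division by $2d-2l$, which provides a check on the identity. The absolute value of each entry bounds from below the number of real elliptic curves through any generic configuration of the corresponding type. For comparison, the numbers of complex curves in degrees $4$, $6$ and $8$ are $1$, $2860$ and $23276160$ \cite[Table 1]{NZ}.

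\begin{table}[h]
$$\begin{array}{|c|r|r|r|r|}
\hline l\ \backslash\ d&4&6&8&10\\ \hline
0&1&-252&244008&-662226624\\
1&1&-156&111528&-240933312\\
2&1&-92&48648&-84176064\\
3&1&-52&20232&-28188096\\
4&&-28&8008&-9026304\\
5&&-12&3016&-2757888\\
6&&&1128&-805504\\
7&&&616&-229888\\
8&&&&-68672\\
9&&&&-13120\\ \hline
\end{array}$$
\caption{The invariants $W_1(d,l)$ for $l<d$.}
\label{tab}
\end{table}

The elliptic components in Proposition \ref{prop:degen}(ii) all pass through the real point $p_0$, so our argument does not determine $W_1(d,d)$. This is the case accessible to localisation \cite{GZ3,NZ}. We expect it to be governed by \eqref{eq:BG} as well, but we have no proof of the following formula.

\begin{conj}
Let $G(t)=\partial_t\Phi(0,t)$. Then
$$\sum_{d\text{ even}}\big(2W_1(d,d)-W_1(d,d-1)\big)\frac{t^d}{d!}=\frac18\log\frac{G^3}{(tG)'}.$$
\end{conj}

Together with Table \ref{tab}, it predicts $W_1(d,d)=1,4,1000$ for $d=4,6,8$. Up to an overall sign, these are the values in \cite[Table 2]{NZ}.

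\end{document}
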